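\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\bu}{\bar{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of the Inviscid Limit\\ for Stochastic Second-Grade Fluid Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Luongo's theorem that, in a smooth, bounded, simply connected planar domain, solutions of the second-grade fluid equations with transport noise and no-slip boundary conditions converge to the solution of the Euler equations in $L^2$, uniformly in time and in mean square. The proof uses no boundary layer corrector, no Galerkin approximation and no stochastic Gr\"onwall lemma. It also gives a rate of convergence, and it allows the viscosity to satisfy $\nu=o(\alpha)$ instead of $\nu=O(\alpha^2)$.
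\end{abstract}

\section{Introduction}\label{sec:intro}

A fluid of second grade is described by a viscosity $\nu\ge0$ and an elastic length $\alpha>0$. In a planar domain $D$ with no-slip walls, its velocity $u$ solves
\begin{equation}\label{eq:det}
\begin{cases}
\partial_t v+\curl(v)\times u+\nabla p=\nu\Delta u,\qquad v=u-\alpha^2\Delta u,\\
\dv u=0,\qquad u|_{\partial D}=0,\qquad u(0)=u_0.
\end{cases}
\end{equation}
See \cite{DF} for the model and \cite{CO} for its well-posedness. The choice $\alpha=0$ gives the Navier--Stokes equations. Their convergence to the Euler equations as $\nu\to0$ is a classical problem, with partial answers of two kinds.
\begin{enumerate}
\item Convergence holds for special flows, for instance circularly symmetric \cite{LMN} or analytic \cite{SC} ones.
\item For general flows there are criteria for convergence. Kato's criterion \cite{Kato} concerns the dissipation in a thin strip, and is proved by correcting the Euler velocity near the wall. The criteria in Bardos and Titi \cite[Section 5]{BT} and Kelliher \cite[Section 8]{Kel} concern the stress or the vorticity on the wall itself.
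\end{enumerate}

More is known for $\alpha>0$. Lopes Filho, Nussenzveig Lopes, Titi and Zang proved unconditional convergence as $\alpha\to0$, first for the Euler-$\alpha$ equations ($\nu=0$) \cite{LNTZ1} and then for $\nu=O(\alpha^2)$ \cite{LNTZ2}. You and Zang \cite{YZ} reached $\nu=o(\alpha^{4/3})$, with a rate, in exterior domains, and noted that their method applies to bounded ones. Luongo \cite{Luo} proved the stochastic counterpart of \cite{LNTZ1,LNTZ2}, for a transport noise whose variance is $O(\alpha^2)$. For additive noise, large deviations are studied in \cite{BL}.

The four convergence proofs just mentioned all use Kato's corrector. The one in \cite{Luo} also needs an $H^3$ bound, which is obtained through the convergence of a Galerkin scheme, with a separate argument for $\nu=0$. It then derives an It\^o formula for the squared distance to the Euler solution $\bu$, applies a stochastic Gr\"onwall lemma, and finally moves the supremum in time inside the expectation.

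Here we prove Luongo's theorem directly from the definition of a solution, using three observations.
\begin{enumerate}
\item The equation holds in $L^2$, so it can be tested against $\bu$ with no correction. As in \cite{BT,Kel}, this leaves a boundary integral of the vorticity. For $\alpha>0$ the trace inequality is enough to show that its contribution is small.
\item The higher order bound follows from It\^o's formula for the potential vorticity $q=\curl v$. We justify this formula with the resolvent of the Dirichlet Laplacian, for which the commutator estimate is one integration by parts.
\item The energy balance holds pathwise, so only the linear quantity $\ip{u}{\bu}$ has to be followed in time. Its noise terms are small a priori, and the ordinary Gr\"onwall lemma applies on each path.
\end{enumerate}
The relative energy that we use, and the control of higher derivatives through $q$, come from \cite{LNTZ1,LNTZ2}. Estimate \eqref{eq:nonlin} below is a version of \cite[(4.18)--(4.19)]{LNTZ1}. For additive noise, an It\^o formula for $\nm{q}^2$ is stated in \cite[Section 6]{Luo}. Our justification is a variant of the commutator argument of DiPerna and Lions \cite{DL}, in the spirit of Ambrosio and Trevisan \cite{AT}, who replace convolution by the heat semigroup. Everything that we borrow from these works is proved below.

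Section \ref{sec:results} contains the setting and the statement. Section \ref{sec:prelim} collects inequalities at a fixed time, and Section \ref{sec:energy} gives the energy estimates. The theorem is proved in Section \ref{sec:proof}, and Section \ref{sec:additive} adapts the proof to additive noise.

\section{Main Results}\label{sec:results}

We work in the setting of \cite{Luo}.

\begin{hypothesis}\label{hyp:general}
The time $T>0$ is finite, the domain $D\subset\mathbb{R}^2$ is smooth, bounded and simply connected, and the filtered probability space $(\Omega,\mathcal{F},\mathcal{F}_t,\mathbb{P})$ satisfies the usual conditions.
\end{hypothesis}

We write $\ip{\cdot}{\cdot}$ and $\nm{\cdot}$ for the inner product and the norm of $L^2(D)$, and $n$ for the outer unit normal. We set $a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl a=\partial_1a_2-\partial_2a_1$. Let
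\[
H=\{a\in L^2(D;\mathbb{R}^2):\ \dv a=0,\ a\cdot n|_{\partial D}=0\},\qquad V=H\cap H^1_0,\qquad W=V\cap H^3 .
\]
Let $P$ be the orthogonal projection onto $H$. The Stokes operator $A=P\Delta$, with domain $V\cap H^2$, is self-adjoint and negative. Hence $R=(I-\alpha^2A)^{-1}$ is self-adjoint on $H$ and $0\le R\le I$. To a field $u\in W$ we associate its momentum, vorticity and potential vorticity,
\begin{equation}\label{eq:notation}
m=u-\alpha^2Au,\qquad \omega=\curl u,\qquad q=\omega-\alpha^2\Delta\omega .
\end{equation}
Thus $u=Rm$. Since $a-Pa$ is always a gradient, we have $\curl Pa=\curl a$, and in particular $q=\curl m$.

\begin{hypothesis}\label{hyp:noise}\leavevmode
\begin{itemize}
\item $\{W^k\}_{k\in K}$ is a finite or countable family of independent real $\mathcal{F}_t$-Brownian motions.
\item The fields $\sigma_k\in W^{1,\infty}\cap V$ do not depend on $\alpha$, and $\sum_k\nm{\sigma_k}_{W^{1,\infty}}^2<\infty$.
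\item Each $u_0^\alpha$ is an $\mathcal{F}_0$-measurable random variable in $W$ with finite moments of all orders.
\end{itemize}
\end{hypothesis}

Set
\[
G^ku=P(\sigma_k\cdot\nabla u),\qquad F(u)=\frac12\sum_kG^kRG^ku .
\]
Let $\tn\ge0$. The It\^o form of \eqref{eq:det} with the transport noise $\sqrt{\tn}\sum_k\sigma_k\cdot\nabla u\circ dW^k$ is
\begin{equation}\label{eq:main}
dm=\big(\nu Au-P(qu^\perp)+\tn F(u)\big)\,dt+\sqrt{\tn}\sum_kG^ku\,dW^k,\qquad u(0)=u_0^\alpha .
\end{equation}

\begin{definition}\label{def:sol}
A weak solution of \eqref{eq:main} is a progressively measurable process $u$ with weakly continuous paths in $W$, such that $\E\sup_{t\le T}\nm{u(t)}_{H^3}^p<\infty$ for all $p\ge2$ and, almost surely, for all $t\in[0,T]$ and $\phi\in W$,
\begin{multline*}
\ip{u(t)-u_0^\alpha}{\phi}+\alpha^2\ip{\nabla(u(t)-u_0^\alpha)}{\nabla\phi}
+\int_0^t\big(\nu\ip{\nabla u}{\nabla\phi}+\ip{qu^\perp}{\phi}\big)\,ds\\
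=\tn\int_0^t\ip{F(u)}{\phi}\,ds+\sqrt{\tn}\sum_k\int_0^t\ip{G^ku}{\phi}\,dW^k .
\end{multline*}
\end{definition}

This is the notion of solution in \cite{Luo}, where existence and uniqueness are the subject of a separate theorem. We neither reprove nor use that theorem, since our argument applies to any process that satisfies Definition \ref{def:sol}.

The parameters $\nu,\tn\ge0$ and the initial data depend on $\alpha$ as follows.

\begin{hypothesis}\label{hyp:limit}
The field $\bu_0$ belongs to $H\cap H^3$ and, as $\alpha\to0$,
\begin{itemize}
\item $\nu=o(\alpha)$ and $\tn=O(\alpha^2)$;
\item $\E\nm{u_0^\alpha-\bu_0}^2\to0$, \ $\alpha^2\,\E\nm{\nabla u_0^\alpha}^2\to0$ \ and \ $\alpha^6\,\E\nm{u_0^\alpha}_{H^3}^2=O(1)$.
\end{itemize}
\end{hypothesis}

The limit is provided by the following classical result \cite{KL,Tem75}.

\begin{theorem}\label{thm:euler}
For $\bu_0\in H\cap H^3$, the Euler equations
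\begin{equation}\label{eq:euler}
\partial_t\bu+P(\bu\cdot\nabla\bu)=0,\qquad \bu(0)=\bu_0,
\end{equation}
have a unique solution $\bu\in C([0,T];H\cap H^3)\cap C^1([0,T];H\cap H^2)$, and $\nm{\bu(t)}=\nm{\bu_0}$ for all $t$.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:general}, \ref{hyp:noise} and \ref{hyp:limit}. Let $u^\alpha$ be a weak solution of \eqref{eq:main}, and set
\[
Z(t)=\nm{u^\alpha(t)-\bu(t)}^2+\alpha^2\nm{\nabla u^\alpha(t)}^2 .
\]
There is a constant $C$ such that, for all small $\alpha$,
\begin{equation}\label{eq:rate}
\E\sup_{t\le T}Z(t)\le C\Big(\E Z(0)+\sqrt{\alpha}+\sqrt{\nu/\alpha}\Big).
\end{equation}
In particular,
\[
\lim_{\alpha\to0}\E\Big[\sup_{t\le T}\nm{u^\alpha(t)-\bu(t)}^2\Big]=0 .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{Luo} is the last assertion in the case $\nu=O(\alpha^2)$, which includes $\nu=0$. The wider range comes from keeping the damping term in the estimate for $q$.
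\end{remark}

\begin{remark}
For $\tn=0$, Theorem \ref{thm:main} gives unconditional convergence in the regime $\alpha^2\ll\nu=O(\alpha^{6/5})$, for which \cite{LNTZ2} gives a criterion of Kato type. We have not tried to optimize the rate. When $\nu=O(\alpha^2)$, the deterministic rate in \cite{YZ} is better than \eqref{eq:rate}.
\end{remark}

From now on we drop the superscript from $u^\alpha$, and take $\alpha\le1$ so small that the bounds in Hypothesis \ref{hyp:limit} hold uniformly. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $D$, $T$, $\bu$, the $\sigma_k$ and those bounds. From stochastic analysis we use It\^o's formula in a Hilbert space and the Burkholder--Davis--Gundy (BDG) inequality \cite{DZ}.

\section{Preliminaries}\label{sec:prelim}

Recall that $\nm{u}_{H^1}\lesssim\nm{\nabla u}=\nm{\curl u}$ for $u\in V$. Besides the Sobolev embeddings, we use the interpolation and trace inequalities \cite[Chapter II]{Gal}
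\begin{equation}\label{eq:interp}
\nm{f}_{H^2}^2\lesssim\nm{f}_{H^1}\nm{f}_{H^3},\qquad \nm{f}_{L^2(\partial D)}^2\lesssim\nm{f}\,\nm{f}_{H^1},
\end{equation}
and the elliptic estimates
\begin{equation}\label{eq:elliptic}
\nm{u}_{H^2}\lesssim\nm{Au}\quad(u\in V\cap H^2),\qquad \nm{u}_{H^3}\lesssim\nm{\Delta\curl u}\quad(u\in W).
\end{equation}
The first estimate in \eqref{eq:elliptic} is the regularity of the Stokes problem \cite[Chapter I]{Tem}. The second is the bound $\nm{\psi}_{H^4}\lesssim\nm{\Delta^2\psi}$ on $H^4\cap H^2_0$ \cite{ADN}, applied to the stream function of $u$. None of these facts involves $\alpha$.

\begin{lemma}\label{lem:static}
Let $u\in W$ and $N=(\nm{\omega}^2+\nm{q}^2)^{1/2}$. Then
\begin{align}
\nm{u}_{H^2}&\lesssim\alpha^{-1}N,\label{eq:H2}\\
|\ip{Au}{\phi}|&\lesssim\alpha^{-1/2}N\,\nm{\phi}_{H^1}&&\text{for }\phi\in H\cap H^1,\label{eq:wall}\\
|\ip{\Delta\omega}{u^\perp\cdot\phi}|&\lesssim\nm{\nabla u}^2\,\nm{\phi}_{H^3}&&\text{for }\phi\in H\cap H^3.\label{eq:nonlin}
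\end{align}
\end{lemma}

\begin{proof}
Since $\Delta\omega=\alpha^{-2}(\omega-q)$, inequalities \eqref{eq:interp} and \eqref{eq:elliptic} give $\nm{u}_{H^2}^2\lesssim\alpha^{-2}\nm{\omega}\,\nm{\omega-q}$. This proves \eqref{eq:H2}.

Next, $\Delta u=\nabla^\perp\omega$, so
\[
\ip{Au}{\phi}=\ip{\nabla^\perp\omega}{\phi}=-\ip{\omega}{\curl\phi}+\int_{\partial D}\omega\,\phi\cdot n^\perp .
\]
By \eqref{eq:interp} and \eqref{eq:H2}, $\nm{\omega}_{L^2(\partial D)}^2\lesssim\nm{\omega}\,\nm{u}_{H^2}\lesssim\alpha^{-1}N^2$. This proves \eqref{eq:wall}.

Finally, let $h=u^\perp\cdot\phi\in H^3$. Both fields are divergence free, so
\[
\nabla^\perp h=u\cdot\nabla\phi-\phi\cdot\nabla u,\qquad
\Delta h=-\phi\cdot\nabla\omega+2\sum_i\partial_iu^\perp\cdot\partial_i\phi+u^\perp\cdot\Delta\phi .
\]
On $\partial D$ we have $u=0$, and also $\phi\cdot\nabla u=0$ because $\phi$ is tangent. Hence $h$ and $\nabla h$ vanish on $\partial D$, and $\ip{\Delta\omega}{h}=\ip{\omega}{\Delta h}$. Since $\ip{\omega}{\phi\cdot\nabla\omega}=0$, we get
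\[
|\ip{\Delta\omega}{h}|\lesssim\nm{\omega}\big(\nm{\nabla u}\,\nm{\nabla\phi}_{L^\infty}+\nm{u}_{L^4}\nm{\Delta\phi}_{L^4}\big)\lesssim\nm{\nabla u}^2\nm{\phi}_{H^3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:noise}
For $u\in W$ and $\phi\in H\cap H^1$,
\begin{gather}
\ip{G^ku}{\phi}=-\ip{u}{G^k\phi},\qquad \ip{F(u)}{\phi}=-\frac12\sum_k\ip{RG^ku}{G^k\phi},\label{eq:skew}\\
\sum_k\nm{G^k\phi}^2\lesssim\nm{\nabla\phi}^2,\qquad
\alpha^2\sum_k\nm{\curl G^ku}^2\lesssim N^2,\qquad
\alpha^2\nm{\curl F(u)}\lesssim N.\label{eq:noise}
\end{gather}
\end{lemma}

\begin{proof}
The operator $G^k$ is skew-symmetric on $H\cap H^1$ because $\sigma_k\in V$. This gives \eqref{eq:skew}. The first bound in \eqref{eq:noise} follows from $\nm{G^k\phi}\le\nm{\sigma_k}_{L^\infty}\nm{\nabla\phi}$. For $a\in H\cap H^2$,
\[
\nm{\curl G^ka}=\nm{\curl(\sigma_k\cdot\nabla a)}\lesssim\nm{\sigma_k}_{W^{1,\infty}}\nm{a}_{H^2}.
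\]
Taking $a=u$ and using \eqref{eq:H2} gives the second bound. For the third take $a=RG^ku$. Since $\alpha^2AR=R-I$ is a contraction, \eqref{eq:elliptic} gives $\alpha^2\nm{a}_{H^2}\lesssim\nm{G^ku}\le\nm{\sigma_k}_{L^\infty}N$, and we sum over $k$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

Let $u$ be a weak solution. Because $u$ takes values in $W$, all the integrals in \eqref{eq:main} converge in $H$. Because $W$ is dense in $H$, Definition \ref{def:sol} says that \eqref{eq:main} holds as an It\^o equation in $H$. We apply the bounded operator $\curl:H\to H^{-1}$ and use $\curl(qu^\perp)=\dv(qu)$. This gives the It\^o equation
\begin{equation}\label{eq:q}
dq=\big(f-\dv(qu)\big)\,dt+\sum_kg_k\,dW^k\qquad\text{in }H^{-1},
\end{equation}
where
\[
f=\frac{\nu}{\alpha^2}(\omega-q)+\tn\curl F(u),\qquad g_k=\sqrt{\tn}\,\curl G^ku .
\]
By \eqref{eq:noise}, $f$ and $g_k$ take values in $L^2$.

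\begin{lemma}\label{lem:ito}
Every weak solution satisfies
\begin{align}
d\big(\nm{u}^2+\alpha^2\nm{\omega}^2\big)&=-2\nu\nm{\omega}^2\,dt,\label{eq:energy}\\
d\nm{q}^2&=\Big(2\ip{f}{q}+\sum_k\nm{g_k}^2\Big)dt+2\sum_k\ip{g_k}{q}\,dW^k.\label{eq:enstrophy}
\end{align}
\end{lemma}

\begin{proof}
We have $\nm{u}^2+\alpha^2\nm{\omega}^2=\ip{m}{Rm}$, and It\^o's formula in $H$ gives
\[
d\ip{m}{Rm}=2\ip{u}{dm}+\tn\sum_k\ip{RG^ku}{G^ku}\,dt .
\]
By \eqref{eq:skew}, $\ip{G^ku}{u}=0$, and the last sum cancels the term $2\tn\ip{F(u)}{u}$. Also $u^\perp\cdot u=0$. What remains is $2\nu\ip{Au}{u}=-2\nu\nm{\omega}^2$, which proves \eqref{eq:energy}.

For \eqref{eq:enstrophy}, let $J_\eps=(I-\eps\Delta)^{-1}:H^{-1}\to H^1_0$ be the resolvent of the Dirichlet Laplacian, and let $r=J_\eps q\in H^2\cap H^1_0$. The quadratic form $\ip{q}{J_\eps q}$ is continuous on $H^{-1}$, so It\^o's formula applies to \eqref{eq:q}:
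\begin{equation}\label{eq:regularized}
d\ip{q}{J_\eps q}=\Big(2\ip{q}{u\cdot\nabla r}+2\ip{f}{r}+\sum_k\ip{g_k}{J_\eps g_k}\Big)dt+2\sum_k\ip{g_k}{r}\,dW^k .
\end{equation}
Now $q=r-\eps\Delta r$, and $u$ is divergence free and vanishes on $\partial D$. Integration by parts gives
\[
\ip{q}{u\cdot\nabla r}=-\eps\ip{\Delta r}{u\cdot\nabla r}=\eps\sum_{i,j}\int_D\partial_iu_j\,\partial_ir\,\partial_jr,
\qquad
\eps\nm{\nabla r}^2=\ip{q-r}{r}.
\]
On $L^2$ the operators $J_\eps$ are contractions that converge strongly to $I$ as $\eps\to0$. Therefore
\[
|\ip{q}{u\cdot\nabla r}|\le\nm{\nabla u}_{L^\infty}\nm{q}\,\nm{q-J_\eps q}\longrightarrow0 .
\]
For fixed $\alpha$, the quantities $\nm{\nabla u}_{L^\infty}$, $\nm{q}$, $\nm{f}$ and $(\sum_k\nm{g_k}^2)^{1/2}$ are bounded by a multiple of $\sup_t\nm{u}_{H^3}$, which has all moments. So we may let $\eps\to0$ in the integral form of \eqref{eq:regularized} by dominated convergence, using BDG for the stochastic integral. The limit is \eqref{eq:enstrophy}.
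\end{proof}

\begin{lemma}\label{lem:bound}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eq:bound}
\E\sup_{t\le T}\big(\nm{u}^2+\alpha^2N^2\big)+\nu\,\E\int_0^TN^2\,dt\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\nm{u}^2+\alpha^2N^2$, and add $\alpha^2$ times \eqref{eq:enstrophy} to \eqref{eq:energy}. The viscous terms sum to
\[
-2\nu\big(\nm{\omega}^2-\ip{\omega}{q}+\nm{q}^2\big)\le-\nu N^2 .
\]
Since $\tn\lesssim\alpha^2$, \eqref{eq:noise} gives $\tn\nm{\curl F(u)}\lesssim N$ and $\sum_k\nm{g_k}^2\lesssim N^2$. Hence
\[
Y(t)+\nu\int_0^tN^2\,ds\le Y(0)+C\int_0^tY\,ds+M(t),
\]
where the martingale $M(t)=2\alpha^2\sum_k\int_0^t\ip{g_k}{q}\,dW^k$ has quadratic variation $[M]_t\lesssim\int_0^tY^2\,ds$. Let $X(t)$ be the supremum of the left-hand side over $[0,t]$. It is integrable by Definition \ref{def:sol}. By BDG and Young's inequality,
\[
\E\sup_{s\le t}|M(s)|\le C\,\E\Big[\Big(X(t)\int_0^tX\,ds\Big)^{1/2}\Big]\le\frac12\,\E X(t)+C\int_0^t\E X\,ds .
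\]
Gr\"onwall's lemma and Hypothesis \ref{hyp:limit} now give
\[
\E X(T)\lesssim\E Y(0)\lesssim\E\big[\nm{u_0^\alpha}^2+\alpha^2\nm{\nabla u_0^\alpha}^2+\alpha^6\nm{u_0^\alpha}_{H^3}^2\big]\lesssim1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Expand
\[
Z=\big(\nm{u}^2+\alpha^2\nm{\omega}^2\big)+\nm{\bu}^2-2\ip{u}{\bu}.
\]
The first term is nonincreasing by \eqref{eq:energy}, and the second is constant. For the third, write $\ip{u}{\bu}=\ip{m}{\bu}+\alpha^2\ip{Au}{\bu}$. Since \eqref{eq:main} holds in $H$ and $\bu\in C^1([0,T];H)$, the product rule applies to $\ip{m}{\bu}$. We obtain
\begin{equation}\label{eq:Z}
Z(t)\le Z(0)-2\big(I_1(t)+I_2(t)+I_3(t)\big),
\end{equation}
where
\begin{align*}
I_1(t)&=\int_0^t\big(\ip{u}{\partial_s\bu}-\ip{qu^\perp}{\bu}\big)\,ds,\\
I_2(t)&=\alpha^2\ip{Au}{\bu}\Big|_0^t+\int_0^t\ip{Au}{\nu\bu-\alpha^2\partial_s\bu}\,ds,\\
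I_3(t)&=\tn\int_0^t\ip{F(u)}{\bu}\,ds+\sqrt{\tn}\sum_k\int_0^t\ip{G^ku}{\bu}\,dW^k .
\end{align*}

\emph{The nonlinear term.} Let $w=u-\bu$. From $\omega u^\perp=u\cdot\nabla u-\frac12\nabla|u|^2$ and \eqref{eq:euler},
\[
\ip{u}{\partial_t\bu}-\ip{\omega u^\perp}{\bu}
=-\ip{\bu\cdot\nabla\bu}{u}+\ip{u\cdot\nabla\bu}{u}
=\ip{w\cdot\nabla\bu}{u}=\ip{w\cdot\nabla\bu}{w}.
\]
So the integrand of $I_1$ equals $\ip{w\cdot\nabla\bu}{w}+\alpha^2\ip{\Delta\omega}{u^\perp\cdot\bu}$. Since $\nabla\bu$ is bounded, \eqref{eq:nonlin} gives
\[
|I_1(t)|\lesssim\int_0^tZ\,ds .
\]

\emph{The boundary term.} Both $\bu$ and $\partial_t\bu$ are bounded in $H\cap H^1$. By \eqref{eq:wall}, the Cauchy--Schwarz inequality and \eqref{eq:bound},
\[
\E\sup_{t\le T}|I_2|\lesssim\alpha^{-1/2}\Big(\alpha^2\,\E\sup_{t\le T}N+\nu\,\E\int_0^TN\,dt\Big)\lesssim\sqrt{\alpha}+\sqrt{\nu/\alpha}.
\]

\emph{The noise term.} Lemma \ref{lem:noise} gives $|\ip{F(u)}{\bu}|\lesssim\nm{\nabla u}\le N$ and $\sum_k\ip{G^ku}{\bu}^2=\sum_k\ip{u}{G^k\bu}^2\lesssim\nm{u}^2$. By BDG and \eqref{eq:bound},
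\[
\E\sup_{t\le T}|I_3|\lesssim\tn\,\E\sup_{t\le T}N+\sqrt{\tn}\;\E\sup_{t\le T}\nm{u}\lesssim\frac{\tn}{\alpha}+\sqrt{\tn}\lesssim\alpha .
\]

Insert the bound on $I_1$ into \eqref{eq:Z} and apply Gr\"onwall's lemma on each path. This yields
\[
\sup_{t\le T}Z\lesssim Z(0)+\sup_{t\le T}|I_2|+\sup_{t\le T}|I_3| .
\]
Taking expectations proves \eqref{eq:rate}, whose right-hand side tends to $0$ by Hypothesis \ref{hyp:limit}.
\end{proof}

\section{The Case of Additive Noise}\label{sec:additive}

The same proof covers the equation of \cite[Section 6]{Luo},
\begin{equation}\label{eq:additive}
dm=\big(\nu Au-P(qu^\perp)\big)\,dt+\sqrt{\tn}\sum_k\sigma_k\,dW^k,\qquad u(0)=u_0^\alpha .
\end{equation}
Weak solutions are as in Definition \ref{def:sol}, with $\sigma_k$ in place of $G^ku$ and with $F=0$. Here $\tn$ may vanish arbitrarily slowly.

\begin{theorem}\label{thm:additive}
Assume Hypotheses \ref{hyp:general}, \ref{hyp:noise} and \ref{hyp:limit}, with $\tn=O(\alpha^2)$ weakened to $\tn\to0$. Then weak solutions of \eqref{eq:additive} satisfy, for all small $\alpha$,
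\[
\E\sup_{t\le T}Z(t)\lesssim\E Z(0)+\sqrt{\alpha}+\sqrt{\nu/\alpha}+\sqrt{\tn}.
\]
\end{theorem}

\begin{proof}
We may assume $\tn\le1$. In Lemma \ref{lem:ito}, the right-hand side of \eqref{eq:energy} gains the differential of
\[
L(t)=\tn\,t\sum_k\ip{R\sigma_k}{\sigma_k}+2\sqrt{\tn}\sum_k\int_0^t\ip{\sigma_k}{u}\,dW^k,
\]
and \eqref{eq:enstrophy} holds with $f=\nu\alpha^{-2}(\omega-q)$ and $g_k=\sqrt{\tn}\curl\sigma_k$. Thus the drift of $Y$ is at most $C-\nu N^2$, and its martingale part has quadratic variation at most $C\int_0^tY\,ds$. The proof of Lemma \ref{lem:bound}, applied to $1+Y$, gives \eqref{eq:bound} again.

Inequality \eqref{eq:Z} now has the extra term $L(t)$ on the right, and $I_3(t)=\sqrt{\tn}\sum_k\int_0^t\ip{\sigma_k}{\bu}\,dW^k$. The estimates of $I_1$ and $I_2$ are unchanged. By BDG and \eqref{eq:bound}, $\E\sup_{t\le T}(|L|+|I_3|)\lesssim\sqrt{\tn}$. Gr\"onwall's lemma concludes the proof as before.
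\end{proof}

\end{document}
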